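\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\def\p{\partial}
\def\e{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Persistence of catastrophes under averaging]{A short proof of the persistence of catastrophes under averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Averaging theory, periodic solutions, catastrophes, universal unfoldings}
\subjclass[2020]{34C29, 37G15, 58K35}

\begin{abstract}
Averaging associates an autonomous `guiding system' to a periodically perturbed differential equation. Pereira, Jeffrey and Novaes proved that a $\K$-universal bifurcation of equilibria of the guiding system reappears, up to a fibred diffeomorphism, as a bifurcation of periodic solutions of the full equation. We prove their theorem directly from the definition of universality, by one differentiation and the implicit function theorem. No theorem of singularity theory is invoked. The diffeomorphism obtained is moreover the identity when the perturbation vanishes, and the same calculation gives the drift of the bifurcation point to first order. A fold serves as an illustration.
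\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Averaging approximates a slowly evolving, time-periodic differential equation by an autonomous one, its \emph{guiding system}. A simple equilibrium of the guiding system gives a periodic solution of the original equation, and the reason is the implicit function theorem \cite{SVM}. At a bifurcation more is needed. The fold is discussed in \cite{GH}, and the Hopf bifurcation in \cite{CN,GH}. A result for any dimension and any finite codimension was obtained by Pereira, Jeffrey and Novaes \cite[Theorem 1]{PJN}: if the guiding system is a $\K$-universal unfolding, its diagram of equilibria persists as a diagram of periodic solutions. When the centre manifold is one-dimensional, Pereira \cite{Per} has since determined the topological type of the Poincar\'e map as well.

The proof in \cite{PJN} regards the displacement function of the Poincar\'e map as an unfolding, which by hypothesis is induced from the guiding system. A criterion for universality, quoted from \cite{Mon}, feeds a lemma showing that the inducing map is non-degenerate \cite[Proposition 5 and Lemma 4]{PJN}. The induction is then upgraded to a $\K$-equivalence with a suspended family. A second lemma turns that equivalence into a fibred diffeomorphism between zero sets \cite[Lemma 3]{PJN}, and invariance of the unperturbed diagram is checked last. Another route is to appeal to the classical stability of versal families, for which see \cite[\S 8]{AGV} and \cite{Mar}, or \cite{Ger,LL} in the equivariant setting. That route allows redundant parameters, but its standard proof solves a homological equation by the Malgrange preparation theorem and integrates the resulting vector field.

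Here we show that calculus suffices, in two steps. First, we add auxiliary parameters to the displacement function before applying the hypothesis. A single differentiation then gives two identities between square matrices, of the form
\[
I=BC,\qquad B=BA,
\]
where $A$ is the Jacobian whose invertibility is in question. Hence $A=I$. Second, we match each unperturbed point with the perturbed point that has the same image under the inducing map. The matching is fibred by construction, respects zeroes, and is the identity when the perturbation vanishes. Thus the criterion, the suspension, the lemma on equivalent families and the check of invariance all drop out, and the conclusion is slightly stronger.

The use of the displacement function as an unfolding is taken from \cite{PJN}. Differentiating an induced unfolding modulo the tangent space is the classical way to see that versal families are infinitesimally versal \cite{AGV,Mar}. This is the elementary half of the criterion above, and the only half needed in \cite[Lemma 4]{PJN}, whose proof contains a differentiation of the same kind. Enlarging an unfolding by extra parameters is also a familiar device \cite{Mar}. Our contribution is to combine these in one calculation, and to construct the diffeomorphism by matching.

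Section \ref{sec:results} states the results and Section \ref{sec:example} works through an example. Section \ref{sec:prelim} fixes the remaining definitions, and Section \ref{sec:proofs} contains the proofs.

\section{Overview of results}\label{sec:results}

The setting is that of \cite{PJN}. We study
\begin{equation}\label{eq:standard}
\dot X=\sum_{i=1}^N\e^iF_i(t,X,\mu)+\e^{N+1}\tilde F(t,X,\mu,\e)
\end{equation}
for $(X,\mu,\e)$ near the origin of $\R^n\times\R^k\times\R$, where all functions are smooth ($C^\infty$) and $T$-periodic in $t$. The stroboscopic Poincar\'e map $\Pi(\cdot,\mu,\e)$ sends the value of a solution at time $0$ to its value at time $T$. The $T$-periodic solutions are recorded by the \emph{catastrophe surface}
\[
M_\Pi=\{(x,\mu,\e):\Pi(x,\mu,\e)=x\}.
\]

\subsection{Fibred maps}

A change of coordinates that compares bifurcations must respect the different roles of $x$, $\mu$ and $\e$.

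\begin{definition}
A map $\Phi$ between open subsets of $\R^n\times\R^k\times\R$ is strongly fibred if
\[
\Phi(x,\mu,\e)=\big(\Phi_1(x,\mu,\e),\Phi_2(\mu,\e),\Phi_3(\e)\big).
\]
\end{definition}

\subsection{The guiding system}

By \cite[Lemma 2.9.1]{SVM}, a smooth, $T$-periodic, near-identity change of variables, equal to the identity at $t=0$, brings \eqref{eq:standard} to the form
\[
\dot x=\sum_{i=1}^N\e^ig_i(x,\mu)+\e^{N+1}r_N(t,x,\mu,\e),
\]
with smooth $g_i$ and $r_N$. This defines the averaged functions $g_i$. Let $g_\ell$ be the first that is not identically zero, with $\ell\le N-1$ as in \cite{PJN}. The equation then reads
\begin{equation}\label{eq:averaged}
\dot x=\e^\ell\big(g_\ell(x,\mu)+\e R_\ell(t,x,\mu,\e)\big),
\end{equation}
where $R_\ell$ is smooth and $R_\ell(t,x,\mu,0)=g_{\ell+1}(x,\mu)$. The \emph{guiding system} is $\dot x=g_\ell(x,\mu)$, and its diagram of equilibria is
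\[
Z_{g_\ell}=\{(x,\mu):g_\ell(x,\mu)=0\}.
\]
The change of variables is the identity at both $t=0$ and $t=T$, so \eqref{eq:standard} and \eqref{eq:averaged} have the same Poincar\'e map near the origin.

\subsection{Statement of the main result}

Informally, a family is $\K$-universal if it accounts for the zeroes of every perturbation of its central member and has no parameter to spare. The definition, together with those of the tangent space $\mathcal T_f$ and the codimension, is recalled in Section \ref{sec:germs}.

\begin{theorem}\label{thm:main}
Suppose that $g_\ell(0,0)=0$, that the germ $f$ of $x\mapsto g_\ell(x,0)$ at $x=0$ has finite codimension, and that $g_\ell$ is a $\K$-universal unfolding of $f$. Then there is a strongly fibred diffeomorphism $\Phi:U\to V$ between neighbourhoods of the origin of $\R^{n+k+1}$ such that
\begin{equation}\label{eq:main}
M_\Pi\cap V=\Phi\big((Z_{g_\ell}\times\R)\cap U\big)\cup V_{\e=0},
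\end{equation}
where $V_{\e=0}=V\cap\{\e=0\}$, and
\begin{equation}\label{eq:normal}
\Phi(x,\mu,0)=(x,\mu,0),\qquad \Phi_3(\e)=\e .
\end{equation}
In particular, $\Phi(x,0,0)=(x,0,0)$, and $\Phi$ leaves $Z_{g_\ell}\times\{0\}$ invariant.
\end{theorem}

This contains \cite[Theorem 1]{PJN}, which asserts \eqref{eq:main} and the last sentence. It is also assumed there that $\det Df(0)=0$. That is the case of interest, but the proof does not use it.

\subsection{Persistence and drift of bifurcation diagrams}

For fixed $\e$, put
\[
\phi_\e(x,\mu)=\big(\Phi_1(x,\mu,\e),\Phi_2(\mu,\e)\big),\qquad \mu^*(\e)=\Phi_2(0,\e),
\]
where $\Phi$ is the map constructed in Section \ref{sec:proofmain}. Thus $\mu^*(\e)$ is the parameter value to which the perturbation moves the catastrophe. Part (a) below is the persistence of diagrams described in \cite[Theorem 2]{PJN}. Part (b) is a by-product of our proof.

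\begin{corollary}\label{cor:drift}
Assume the hypotheses of Theorem \ref{thm:main}.
\begin{enumerate}
\item[(a)] Near the origin, $Z_{g_\ell}$ is a $k$-dimensional manifold. For small $\e\ne0$, the local diffeomorphism $\phi_\e=\mathrm{Id}+\mathcal O(\e)$ carries it onto the diagram of fixed points $\{(x,\mu):\Pi(x,\mu,\e)=x\}$.
\item[(b)] There is a unique $c\in\R^k$ such that
\[
g_{\ell+1}(\cdot,0)-\sum_{j=1}^kc_j\,\p_{\mu_j}g_\ell(\cdot,0)\in\mathcal T_f ,
\]
and $\mu^*(\e)=-c\,\e+\mathcal O(\e^2)$.
\end{enumerate}
\end{corollary}

\section{The theory in practice: a forced fold}\label{sec:example}

Before the general argument, let us see the matching in a case where it can be written down. Take $T=2\pi$ and
\[
\dot X=\e F_1(t,X,\mu),\qquad F_1(t,X,\mu)=X^2+\mu+X\cos t+\sin t .
\]
The guiding system is the fold $g_1=x^2+\mu$, the standard $\K$-universal unfolding of $f=x^2$. The averaging transformation is $X=x+\e u+\mathcal O(\e^2)$ with $u=x\sin t+1-\cos t$. The mean of $u\,\p_xF_1-g_1\,\p_xu$ over a period is $g_2=2x-\frac12$.

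Completing the square in the truncated averaged field gives
\[
g_1(x,\mu)+\e g_2(x,\mu)=g_1(\alpha,h),\qquad \alpha=x+\e,\quad h=\mu-\tfrac12\e-\e^2 .
\]
The point at level $\e$ having the same values of $\alpha$ and $h$ as $(x,\mu,0)$ is
\[
\big(x-\e,\;\mu+\tfrac12\e+\e^2,\;\e\big).
\]
It is a zero of $g_1+\e g_2$ precisely when $x^2+\mu=0$. The proof of Theorem \ref{thm:main} does the same with the exact displacement function in place of the truncated field, and with versality in place of completing the square.

In this example $\mathcal T_f$ consists of the multiples of $x$, so $c=-\frac12$. By Corollary \ref{cor:drift}, the fold of periodic solutions occurs at $\mu^*(\e)=\frac12\e+\mathcal O(\e^2)$, in agreement with the truncation.

\section{Preliminaries}\label{sec:prelim}

\subsection{The displacement function}\label{sec:displacement}

Let $\varphi=\varphi(t,x,\mu,\e)$ be the solution of \eqref{eq:averaged} with value $x$ at $t=0$. For $\e=0$ it is the constant $x$, defined for all $t$. The general solution of a smooth differential equation is smooth on an open domain \cite[Chapter V]{Har}. Hence $\varphi$ is defined and smooth for $t\in[0,T]$ and all $(x,\mu,\e)$ near the origin, and
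\begin{equation}\label{eq:Delta}
\Delta(x,\mu,\e)=\frac1T\int_0^T\big(g_\ell(\varphi,\mu)+\e R_\ell(t,\varphi,\mu,\e)\big)\,dt
\end{equation}
is smooth near the origin. Integrating \eqref{eq:averaged} over $[0,T]$, and setting $\e=0$ in \eqref{eq:Delta}, we obtain
\begin{equation}\label{eq:disp}
\Pi(x,\mu,\e)=x+T\e^\ell\Delta(x,\mu,\e),\qquad \Delta(x,\mu,0)=g_\ell(x,\mu).
\end{equation}
Theorem \ref{thm:main} needs nothing else from the differential equation.

\subsection{Germs and $\K$-universality}\label{sec:germs}

Let $\mathcal E$ be the real vector space of germs at $0$ of smooth maps $\R^n\to\R^n$, and let $f\in\mathcal E$ satisfy $f(0)=0$. The \emph{extended tangent space} of $f$ is
\[
\mathcal T_f=\{Df\cdot a+M\cdot f:\ a\in\mathcal E,\ M\text{ a smooth germ of $n\times n$ matrices}\},
\]
and the \emph{codimension} of $f$ is $\dim\mathcal E/\mathcal T_f$. An \emph{unfolding} of $f$ is a smooth $\R^n$-valued germ $G(x,\eta)$ at the origin, with any finite number of parameters $\eta$, such that $G(x,0)=f(x)$.

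\begin{definition}\label{def:universal}
An unfolding $g(x,\mu)$ of $f$, with $\mu\in\R^k$, is $\K$-versal if every unfolding $G$ of $f$ can be written near the origin as
\begin{equation}\label{eq:induced}
G(x,\eta)=Q(x,\eta)\,g\big(\alpha(x,\eta),h(\eta)\big),
\end{equation}
where $Q$, $\alpha$ and $h$ are smooth, $Q(x,0)=I_n$, $\alpha(x,0)=x$ and $h(0)=0$. It is $\K$-universal if, in addition, $k$ equals the codimension of $f$.
\end{definition}

These are the standard definitions \cite{Mar,Mon}, and the ones applied in \cite{PJN}.\footnote{As printed, \cite[Section 4.2.3]{PJN} asks that $a(0)=0$ and gives $G$ the same number of parameters as $g$. Neither restriction is intended: Section 3.1 there uses arbitrary $a$, and the proof in Section 5.2 uses an unfolding with $k+1$ parameters.}

\section{Proof of the results}\label{sec:proofs}

Throughout, we write $g=g_\ell$.

\subsection{Persistence of catastrophes: proof of Theorem \ref{thm:main}}\label{sec:proofmain}

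\subsubsection{One differentiation}

Since $f$ has codimension $k$, there are $v_1,\dots,v_k\in\mathcal E$ whose classes form a basis of $\mathcal E/\mathcal T_f$. For $v\in\mathcal E$, let $[v]\in\R^k$ be the column of coordinates of its class in this basis. Let $B$ be the $k\times k$ matrix with columns $[\p_{\mu_j}g(\cdot,0)]$.

By \eqref{eq:disp}, the family
\[
G(x,\eta)=\Delta(x,\mu,\e)+\sum_{j=1}^k\lambda_jv_j(x),\qquad \eta=(\mu,\e,\lambda),
\]
is an unfolding of $f$. By hypothesis it can be written in the form \eqref{eq:induced}. Differentiate that identity with respect to a parameter $\eta_i$ at $\eta=0$:
\[
\p_{\eta_i}G(x,0)=\p_{\eta_i}Q(x,0)\,f(x)+Df(x)\,\p_{\eta_i}\alpha(x,0)+\p_\mu g(x,0)\,\p_{\eta_i}h(0).
\]
The first two terms on the right lie in $\mathcal T_f$, so
\begin{equation}\label{eq:chain}
[\p_{\eta_i}G(\cdot,0)]=B\,\p_{\eta_i}h(0).
\end{equation}
Now $\p_{\lambda_j}G(\cdot,0)=v_j$, and $\p_{\mu_j}G(\cdot,0)=\p_{\mu_j}g(\cdot,0)$ by \eqref{eq:disp}. Therefore
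\[
I_k=B\,\p_\lambda h(0),\qquad B=B\,\p_\mu h(0).
\]
The first identity shows that the square matrix $B$ is invertible. The second then gives $\p_\mu h(0)=I_k$.

\subsubsection{Matching}

Set $\lambda=0$ and drop it from the notation, so that \eqref{eq:induced} becomes
\begin{equation}\label{eq:factor}
\Delta(x,\mu,\e)=Q(x,\mu,\e)\,g\big(\alpha(x,\mu,\e),h(\mu,\e)\big).
\end{equation}
Since $\p_\mu h(0)=I_k$ and $\p_x\alpha(0)=I_n$, the implicit function theorem solves, in turn, the equations
\begin{equation}\label{eq:match}
h(\Phi_2,\e)=h(\mu,0),\qquad \alpha(\Phi_1,\Phi_2,\e)=\alpha(x,\mu,0).
\end{equation}
Near the origin their solutions $\Phi_2(\mu,\e)$ and $\Phi_1(x,\mu,\e)$ are smooth and unique. At $\e=0$, uniqueness forces $\Phi_2=\mu$ and $\Phi_1=x$. Thus $\Phi=(\Phi_1,\Phi_2,\e)$ is strongly fibred and satisfies \eqref{eq:normal}. By \eqref{eq:normal}, $\det D\Phi(0)=1$, so $\Phi$ maps a small ball $U$ about the origin diffeomorphically onto a neighbourhood $V$ of the origin. As $Q(0)=I_n$, we may take $U$ so small that $Q$ is invertible and \eqref{eq:disp} and \eqref{eq:factor} hold on $U\cup V$.

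Let $p=(x,\mu,\e)\in U$, and evaluate \eqref{eq:factor} at $\Phi(p)$ and at $(x,\mu,0)$. By \eqref{eq:match}, the factor $g(\alpha,h)$ is the same at both points. Since $\Delta(x,\mu,0)=g(x,\mu)$, it follows that
\[
\Delta(\Phi(p))=Q(\Phi(p))\,Q(x,\mu,0)^{-1}g(x,\mu).
\]
By \eqref{eq:disp}, therefore, $\Phi(p)\in M_\Pi$ if and only if $g(x,\mu)=0$ or $\e=0$. As $\Phi:U\to V$ is a bijection that preserves $\e$, this is \eqref{eq:main}. \qed

\begin{remark}
The hypothesis entered only through Definition \ref{def:universal}. Versality supplied \eqref{eq:induced}, and the equality of $k$ with the codimension made $B$ square. To verify the hypothesis for a particular family one normally uses the versality theorem \cite{Mar,Mon}, which rests on the preparation theorem. That is a separate task, here as in \cite{PJN}.
\end{remark}

\subsection{Bifurcation diagrams: proof of Corollary \ref{cor:drift}}

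(a) Since $B$ is invertible, $\mathcal T_f$ and the germs $\p_{\mu_j}g(\cdot,0)$ together span $\mathcal E$. Evaluating at $x=0$, where $f$ vanishes, shows that $Dg(0,0)$ maps onto $\R^n$. Hence $Z_{g}$ is a $k$-dimensional manifold near the origin. The remaining claims follow by fixing $\e\neq0$ in \eqref{eq:main}, and from \eqref{eq:normal} and the smoothness of $\Phi$.

(b) The condition on $c$ says that $Bc=[g_{\ell+1}(\cdot,0)]$, which has exactly one solution. Differentiating \eqref{eq:Delta} gives
\[
\p_\e\Delta(x,0,0)=Df(x)\cdot\frac1T\int_0^T\p_\e\varphi(t,x,0,0)\,dt+g_{\ell+1}(x,0),
\]
and the first term lies in $\mathcal T_f$. So \eqref{eq:chain} with $\eta_i=\e$ yields $\p_\e h(0)=c$. By \eqref{eq:match} we have $h(\mu^*(\e),\e)=0$, with $\mu^*(0)=0$. Differentiating at $\e=0$ and using $\p_\mu h(0)=I_k$, we find $(\mu^*)'(0)=-c$. \qed

\end{document}
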